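\documentclass{amsart}
\usepackage{amssymb,enumerate,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Capparelli-type polynomial identities in every rank and level]{Polynomial Identities Implying Capparelli-Type Partition Theorems in Every Rank and Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Uncu proved polynomial identities that count Capparelli's partitions with bounded parts. We extend their result to the vacuum partitions of Capparelli, Meurman, Primc and Primc, in every rank $d$ and at every level $k$, with $d$ free variables. One side of the new identity is a manifestly positive sum of products of Schur polynomials and $q$-binomial coefficients. The other side is a $k\times k$ determinant. In the limit we recover both of Capparelli's theorems, their analogues at all levels, and the vacuum characters of $C_n^{(1)}$. We also deduce a unimodality theorem and refine the double sums of Berkovich and Uncu by three parameters.
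\end{abstract}

\maketitle

\section{Introduction and background}\label{Sec_intro}

We regard a partition as a finite multiset of positive integers, its parts, and write $f_j$ for the multiplicity of $j$. Following \cite{GR}, for $n\in\Z_{\ge0}\cup\{\infty\}$ we put
\[
(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i),\qquad (a_1,\dots,a_r;q)_n:=(a_1;q)_n\cdots(a_r;q)_n,
\]
and
\[
{p+m\brack m}_q:=\begin{cases}\dfrac{(q;q)_{p+m}}{(q;q)_p(q;q)_m},&\text{if }p,m\ge0,\\ 0,&\text{otherwise.}\end{cases}
\]
The symbol $[z^n]$ extracts the coefficient of $z^n$, and $\delta_{i,j}$ is the Kronecker delta.

For $\sigma\in\{1,2\}$, let $\mathcal D_\sigma$ be the set of partitions with $f_\sigma=0$ in which any two parts differ by at least $4$, unless they form a pair $\{3t,3t+3\}$ or $\{3t-1,3t+1\}$. The following conjecture of Capparelli was settled in \cite{Andrews,Capparelli,TX,AAG}.

\begin{theorem}[Capparelli's partition theorems]\label{THM_Cap}
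The generating functions of $\mathcal D_1$ and $\mathcal D_2$ are
$(-q^2,-q^4;q^6)_\infty(-q^3;q^3)_\infty$ and $(-q,-q^5;q^6)_\infty(-q^3;q^3)_\infty$, respectively.
\end{theorem}

Kanade and Russell \cite{KR} and Kur\c{s}ung\"oz \cite{Kur} wrote these generating functions as double series. Berkovich and Uncu \cite{BU} then found polynomial versions.

\begin{theorem}[Berkovich, Uncu 2019]\label{THM_BU}
Let $N\ge0$, and abbreviate $Q=2m^2+6mn+6n^2$ and $r=N-m-2n$. Then
\begin{equation}\label{BU1}
\sum_{m,n\ge0}q^{Q}{3r\brack m}_q{2r+n\brack n}_{q^3}=\sum_{l\ge0}q^{3\binom{N-2l}2}{N\brack 2l}_{q^3}(-q^2,-q^4;q^6)_l,
\end{equation}
\begin{multline}\label{BU2}
\sum_{m,n\ge0}q^{Q+m+3n}{3r+2\brack m}_q{2r+n+1\brack n}_{q^3}+\sum_{m,n\ge0}q^{Q+3m+6n+1}{3r\brack m}_q{2r+n\brack n}_{q^3}\\
=\sum_{l\ge0}q^{3\binom{N-2l}2}{N+1\brack 2l+1}_{q^3}(-q;q^6)_{l+1}(-q^5;q^6)_l .
\end{multline}
\end{theorem}

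These polynomials count the partitions in $\mathcal D_1$ with parts at most $3N-2$, and those in $\mathcal D_2$ with parts at most $3N+1$. A third identity in \cite{BU} gives another expansion of the polynomial \eqref{BU2}.

Capparelli's partitions belong to a family with two indices, a \emph{rank} $d\ge1$ and a \emph{level} $k\ge1$. Let $x_1,\dots,x_d$ be variables, and extend them by
\[
x_{t+d}=qx_t\qquad(t\ge1).
\]
In rank $d$, a \emph{part} is an integer interval $[i,j]$ with $1\le i\le j\le i+d$, and its weight is $x_ix_j$. A partition is a finite multiset of parts, weighted by the product of their weights. A \emph{chain} is a multiset of parts that is totally ordered by inclusion. A partition is \emph{$k$-admissible} if it contains no chain of $k+1$ parts. For $0\le L\le M\le L+d$, let $F_{d,k}(L,M)$ be the generating polynomial of the $k$-admissible partitions whose parts $[i,j]$ satisfy $i\le L$ and $j\le M$.

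To recover Capparelli's case, take $d=2$, replace $q$ by $q^3$, and put
\begin{equation}\label{spec}
(x_1,x_2)=(q,q^2)\ \text{ if }\sigma=1,\qquad (x_1,x_2)=(q^{1/2},q^{5/2})\ \text{ if }\sigma=2 .
\end{equation}
Each positive integer other than $\sigma$ is then the exponent of exactly one part. Admissibility becomes
\begin{equation}\label{MP}
f_\sigma=0,\qquad f_{3t\pm1}+f_{3t}+f_{3t\pm2}\le k\qquad(t\ge1),
\end{equation}
for all four choices of signs. For $k=1$ this defines $\mathcal D_\sigma$, and for general $k$ it is a condition of Meurman and Primc \cite{MP}. Rank $d=1$ gives Gordon's condition $f_j+f_{j+1}\le k$. In arbitrary rank we get the vacuum case of the coloured partitions of Capparelli, Meurman, Primc and Primc \cite{CMPP}, which index the monomial bases of \cite{BPT,PT}.

Much is known when the parts are unbounded. Yao \cite{Yao} recently proved the product formulas conjectured in \cite{CMPP}, and Hall--Littlewood sum sides are studied in \cite{BW,KRTW,Ding}. For bounded parts, the positive $q$-binomial sums known to us all have $d\le2$. Warnaar \cite{W97} treated $d=1$. For $(d,k)=(2,1)$ there are, besides Theorem~\ref{THM_BU}, a triple sum stated in \cite{FKLMM}, Dousse's finite formula \cite{Dousse}, and the Bailey-type hierarchies built on this case in \cite{BU2}. For $d=2$ and every $k$, Feigin, Jimbo, Loktev and Miwa \cite{FJLM} found a positive formula under the restriction $x_1x_2=q$, which forgets the number of parts.

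Our aim is a polynomial identity for all $d$ and $k$, with all variables free. Fix $N\ge1$ and $0\le c<d$. A \emph{configuration} is a finitely supported family $\m=(m^{(a)}_i)_{1\le a\le d,\ i\ge1}$ of non-negative integers with $m_i^{(d)}=0$ for odd $i$. It has \emph{level at most $k$} if $m^{(d)}_i=0$ for $i>2k$. Put $\nu_i^{(0)}=0$ and
\[
\nu^{(a)}_i=\sum_{j\ge i}m^{(a)}_j,\qquad \Delta_i^{(a)}=\nu_i^{(a)}-\nu_i^{(a-1)},\qquad
\mu_a(\m)=\sum_i\Delta_i^{(a)},\qquad C(\m)=\sum_{a,i}\binom{\Delta_i^{(a)}}2,
\]
where $\binom n2=n(n-1)/2$ for all $n\in\Z$. Also put
\begin{equation}\label{vac}
p_i^{(a)}=\delta_{a,c}\,i+\sum_{j\le i}\big(\Delta_j^{(a+1)}-\Delta_j^{(a)}\big)\quad(a<d),\qquad
p_i^{(d)}=\frac{Ni}2-\sum_{j\le i}\Delta_j^{(d)} .
\end{equation}
For $\mu\in\Z^d$, define the product of Schur polynomials
\[
S_\mu=s_{(\mu_c,\dots,\mu_1)}(x_1,\dots,x_c)\,s_{(\mu_d,\dots,\mu_{c+1})}(x_{c+1},\dots,x_d)
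\]
if both index sequences are non-negative and non-increasing, and let $S_\mu=0$ otherwise.

\begin{theorem}\label{THM_main}
Let $d,k,N\ge1$ and $0\le c<d$, and put $L=d\lfloor N/2\rfloor+c$ and $M=d\lceil N/2\rceil+c$. Then
\begin{multline}\label{main}
\sum_{\m}q^{C(\m)}S_{\mu(\m)}\prod_{m_i^{(a)}>0}{p_i^{(a)}+m_i^{(a)}\brack m_i^{(a)}}_q\\
=\det_{1\le r,s\le k}\Bigg(\sum_{-M/d\le y\le L/d}q^{(k+1)y^2+sy}\big(E_y(s-r)-E_y(s+r)\big)\Bigg),
\end{multline}
where $\m$ runs over the configurations of level at most $k$, $y$ runs over integers, and
\[
E_y(n)=[z^{n+(2k+2)y}]\prod_{t=1}^{L-dy}(1+x_tz)\prod_{t=1}^{M+dy}(1+x_t/z).
\]
Both sides equal $F_{d,k}(L,M)$.
\end{theorem}

Under \eqref{spec} with $c=\sigma-1$, identity \eqref{main} counts the partitions \eqref{MP} with parts at most $3N-2$ (if $\sigma=1$) or $3N+1$ (if $\sigma=2$). For $k=1$ these are the polynomials of Theorem~\ref{THM_BU}, expanded in a different way. In that case the double sums themselves can also be refined. Let $G_{\sigma,n}$ count the partitions in $\mathcal D_\sigma$ with parts at most $n$, where $a$, $b$ and $w$ mark the parts congruent to $2$, $1$ and $0$ modulo $3$.

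\begin{theorem}\label{THM_three}
Let
\[
\Phi_r(u)=\frac{(-aq^2u,-wq^3u,-bq^4u;q^3)_r}{(abq^3u^2;q^6)_{r+1}(w^2q^6u^2;q^6)_r}.
\]
For $N\ge1$,
\begin{align}
\label{three1}G_{1,3N-2}&=\sum_{l=0}^Nq^{3\binom l2}[u^l]\,\Phi_{N-l}(u),\\
\label{three2}G_{2,3N+1}&=\sum_{l=0}^Nq^{3\binom{l+1}2}[u^l]\Big(\frac{1+bqu}{1-wu}+bq\Big)\Phi_{N-l}(u).
\end{align}
For $a=b=w=1$ these are the left-hand sides of \eqref{BU1} and \eqref{BU2}.
\end{theorem}

Section~\ref{Sec_det} evaluates $F_{d,k}(L,M)$ as a determinant by means of recurrences. Section~\ref{Sec_sym} identifies it with the character of a space of symmetric polynomials. In Section~\ref{Sec_proof} we compute this character as a positive sum, which is the main step in the proof of Theorem~\ref{THM_main}. Section~\ref{Sec_three} proves Theorem~\ref{THM_three}. In Section~\ref{Sec_limit} we let $N\to\infty$ and recover the partition theorems. Section~\ref{Sec_outlook} describes what remains open.

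\section{Recurrences for bounded partitions and a determinant}\label{Sec_det}

\begin{theorem}\label{THM_det}
For all $0\le L\le M\le L+d$, the determinant in \eqref{main} equals $F_{d,k}(L,M)$.
\end{theorem}

An interval model and transfer matrices are also the tools of Yao's proof \cite{Yao}. Our determinant is a bounded relative of the affine Jacobi--Trudi determinants conjectured by Warnaar \cite{W25} and proved in \cite{FGGK}. The argument below does not use those results.

We first derive a recurrence from Stanley's transfer map \cite{Stanley}. Put $J_i=\min(i+d,M)$. For a partition within the bounds, let $f(i,j)$ be the multiplicity of $[i,j]$, and let $g(i,j)$ be the largest size of a chain whose parts all contain $[i,j]$. Then $g(0,j)=0$, $g(i,j)=0$ for $j>J_i$, and
\[
g(i,j)=f(i,j)+\max\big(g(i-1,j),g(i,j+1)\big)\qquad(1\le i\le L,\ i\le j\le J_i).
\]
So the $k$-admissible partitions correspond bijectively to the arrays $g$ with entries in $\{0,\dots,k\}$ that weakly increase in $i$ and weakly decrease in $j$.

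For $1\le r\le k$, let $j_r(i)$ be the largest $j\ge i$ with $g(i,j)>k-r$, or $i-1$ if there is none. The conditions on $g$ say that $j_1(i)\le\dots\le j_k(i)\le J_i$ and $j_r(i)\ge\max(j_r(i-1),i-1)$. Moreover, $f(i,j)$ is the number of $r$ for which $j_r(i)=j$ and the last inequality is strict. Hence $F_{d,k}(L,M)=H_0(0,\dots,0)$, where $H_i(j_1,\dots,j_k)$ is defined for $i\le j_1\le\dots\le j_k\le J_i$ by $H_L=1$ and
\begin{equation}\label{transfer}
H_{i-1}(j_1,\dots,j_k)=\sum_{\substack{j_1'\le\dots\le j_k'\le J_i\\ j_r'\ge j_r}}H_i\big(\max(j_1',i),\dots,\max(j_k',i)\big)\prod_{r:\,j_r'>j_r}x_ix_{j_r'} .
\end{equation}

We now solve \eqref{transfer}. Put $K=k+1$. For $i,j\ge0$ let
\[
X_{A,B,n}(i,j;r)=[z^{n-r}]\prod_{i<t\le A}(1+x_tz)\prod_{j<t\le B}(1+x_t/z)
\]
if $i\le A$ and $j\le B$, and let it be $0$ otherwise. Let $U=(U_1,\dots,U_k)$ be the row vector with entries
\[
U_s=\sum_{y\in\Z}q^{Ky^2+sy}\big(X_{L-dy,\,M+dy,\,s+2Ky}-X_{M+dy,\,L-dy,\,-s-2Ky}\big).
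\]
Then $U_s(0,0;r)$ is the $(r,s)$ entry of the determinant in \eqref{main}. Apart from $(L,M,s)$, every triple $(A,B,n)$ occurring in $U_s$ is of one of two kinds:
\[
\text{(I)}\quad n>K,\ A\le M-d,\ B\ge M;\qquad\qquad\text{(II)}\quad n<0,\ A\ge L,\ B\le L .
\]

\begin{lemma}\label{LEM_U}
For $0\le r\le K$ we have
\begin{align}
\label{U1}U(i-1,j;r)&=U(i,j;r)+x_iU(i,j;r+1)&&(1\le i\le L),\\
\label{U2}U(i,j-1;r)&=U(i,j;r)+x_jU(i,j;r-1)&&(1\le j\le M),\\
\label{U3}U(i,i;0)&=U(i,J_i;K)=0&&(0\le i\le L).
\end{align}
\end{lemma}

\begin{proof}
Each $X_{A,B,n}$ plainly satisfies \eqref{U1} unless $A=i-1$. In that case $A<L$, so the triple is of kind (I). The right-hand side is then $0$. So is the left-hand side, which is the coefficient of a positive power of $z$ in a polynomial in $1/z$. Likewise \eqref{U2} can only fail if $B=j-1<M$. The triple is then of kind (II), and both sides vanish.

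The substitution $z\mapsto1/z$ gives $U(i,i;0)=0$. Since $x_{t+d}=qx_t$, the substitution $z\mapsto q/z$ gives
\[
X_{B-d,\,A+d,\,2K-n}(i,i+d;K)=q^{n-K}X_{A,B,n}(i,i+d;K).
\]
So in $U_s(i,i+d;K)$ the first term of index $y$ cancels the second term of index $y-1$. It remains to treat $J_i=M<i+d$. There the terms of kind (I) vanish because $A<i$, and the other terms vanish because $B\le M$ and $n<K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM_det}]
Let $D_i(j_1,\dots,j_k)$ be the determinant with rows $U(i,j_r;r)$, $1\le r\le k$. We show that $D_i=H_i$.

For $i=L$ and $L\le j_r\le M$, all terms of kinds (I) and (II) vanish. The remaining matrix has entries $[z^{s-r}]\prod_{j_r<t\le M}(1+x_t/z)$ and is unitriangular. Thus $D_L=1$.

For $j\le J\le M$ and $1\le r\le k$, equation \eqref{U1} and repeated use of \eqref{U2} give
\[
U(i-1,j;r)=U(i,j;r)+\sum_{j<j'\le J}x_ix_{j'}U(i,j';r)+x_iU(i,J;r+1).
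\]
Use this to expand the rows of $D_{i-1}$ from the bottom up. In row $k$ take $J=J_i$, so that the last term vanishes by \eqref{U3}. In row $r<k$ take $J=j'_{r+1}$, where $U(i,j'_{r+1};r+1)$ is the term chosen in the row below. The last term is then a multiple of that row and drops out.

We obtain the sum in \eqref{transfer}, with $D_i(j_1',\dots,j_k')$ in place of the factor $H_i$. The rows with $j_r'=i-1$ come first. By \eqref{U2} they equal $U(i,i;r)+x_iU(i,i;r-1)$, and $U(i,i;0)=0$. Row operations therefore replace each $j'_r=i-1$ by $i$. So $D_i$ satisfies \eqref{transfer}.
\end{proof}

\section{Symmetric polynomials with vanishing conditions}\label{Sec_sym}

From now on $L$ and $M$ are as in Theorem~\ref{THM_main}. Put $\chi_a=1$ for $a\le c$ and $\chi_a=0$ for $a>c$. A \emph{point} is a tuple $P=(z,v_1,\dots,v_d)$ of variables. We write $\xi_{a+dn}(P)=v_az^n$ for $1\le a\le d$ and $n\ge0$.

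\begin{lemma}\label{LEM_fact}
Every monomial $z^nv_{a_1}\cdots v_{a_r}$ with $n\ge0$ and $r\ge1$ has exactly one factorization $\xi_{w_1}\cdots\xi_{w_r}$ with $w_1\le\dots\le w_r\le w_1+d$. Every other factorization into $\xi$'s has a larger value of $\sum w_s^2$.
\end{lemma}

\begin{proof}
If $w_r>w_1+d$, then replacing $(w_1,w_r)$ by $(w_1+d,w_r-d)$ keeps the product and lowers $\sum w_s^2$. So every minimizer has the stated form. Uniqueness is clear for $n=0$. For $n>0$ we have $w_r>d$, and $(w_r-d,w_1,\dots,w_{r-1})$ is a factorization of the same form of the monomial divided by $z$. Uniqueness follows by induction.
\end{proof}

In particular, $[i,j]\mapsto\xi_i\xi_j$ identifies the parts with the monomials $z^nv_av_b$. Call such a monomial \emph{allowed} if
\[
0\le n\le N-2+\chi_a+\chi_b .
\]
With $\eta(t)=\lceil(t-c)/d\rceil$, a product $\xi_i\xi_j$ is allowed if and only if $\eta(i)+\eta(j)\le N$. This holds whenever $i\le L$ and $j\le M$, that is, whenever $\eta(i)\le\lfloor N/2\rfloor$ and $\eta(j)\le\lceil N/2\rceil$. For a part $[i,j]$ the converse also holds, because $\eta(j)-\eta(i)\in\{0,1\}$.

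Let $\V_\ell$ be the space of complex polynomials that are symmetric in the points $P_r=(z_r,v_{r,1},\dots,v_{r,d})$, $1\le r\le\ell$, and involve only allowed monomials in each point. Let $\V=\bigoplus_{\ell\ge0}\V_\ell$. Let $\V^k\subset\V$ be the subspace of polynomials that vanish when $P_1=\dots=P_{k+1}$, with no condition for $\ell\le k$. Characters are taken by giving $z_r$ the weight $q$ and $v_{r,a}$ the weight $x_a$. Thus
\begin{equation}\label{chV}
\ch\V=\prod_{1\le a\le b\le d}\frac1{(x_ax_b;q)_{N-1+\chi_a+\chi_b}} .
\end{equation}

The next result is a bounded, dual form of the vacuum basis theorem of \cite{BPT}. We give a direct proof. The use of $k$ antichains is as in the work of Sturmfels and Sullivant on secant ideals \cite{SS}.

\begin{theorem}\label{THM_sym}
We have $\ch\V^k=F_{d,k}(L,M)$.
\end{theorem}

\begin{proof}
For $f\in\V_\ell$ and a partition $\pi$ with parts $[i_r,j_r]$, let $f_\pi$ be the coefficient of $\prod_r(\xi_{i_r}\xi_{j_r})(P_r)$ in $f$. It is zero unless $\pi$ is within the bounds. We compare the two sides one weight at a time.

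Let $f\in\V^k$, and suppose that $\pi=\gamma\cup\rho$, where $\gamma$ is a chain of $k+1$ parts. Setting $P_1=\dots=P_{k+1}$ and taking a coefficient gives
\[
\sum_{\gamma'}n_{\gamma'}f_{\gamma'\cup\rho}=0 .
\]
Here $\gamma'$ runs over the multisets of $k+1$ parts with the same product of monomials as $\gamma$, and all $n_{\gamma'}$ are positive. We claim that the pair $\big(\sum(i^2+j^2),\sum ij\big)$, summed over the parts of $\gamma'$, is lexicographically smallest at $\gamma'=\gamma$ and nowhere else.

The endpoints of $\gamma$ lie in one part. So by Lemma~\ref{LEM_fact} the first entry is smallest exactly when $\gamma'$ has the same multiset of endpoints as $\gamma$. If such a $\gamma'$ is not a chain, it has parts $[i,j]$ and $[i',j']$ with $i<i'$ and $j<j'$. Pairing $i$ with $j'$ and $i'$ with $j$ then lowers $\sum ij$. A chain is determined by its endpoints, so the claim follows. By induction on this pair, $f$ is determined by the $f_\pi$ with $\pi$ admissible. Hence $\ch\V^k\le F_{d,k}(L,M)$ coefficientwise.

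Conversely, let $\pi$ be admissible and within the bounds. By repeatedly removing one copy of each maximal part, split $\pi$ into at most $k$ antichains. To an antichain with endpoints $i_1>\dots>i_u$ and $j_1>\dots>j_u$ attach the polynomial
\[
\det_{1\le r,s\le u}\big(\xi_{i_r}(P_s)\big)\det_{1\le r,s\le u}\big(\xi_{j_r}(P_s)\big)\in\V^1 .
\]
Multiply these polynomials, written in disjoint sets of points, and symmetrize. The result $f^\pi$ has the weight of $\pi$. It lies in $\V^k$, because in each term two of any $k+1$ points belong to the same factor.

Order monomials lexicographically with $z>v_d>\dots>v_1$, so that $\xi_1<\xi_2<\cdots$. Order partitions by comparing their decreasing lists of monomials lexicographically. The largest partition occurring in a product of two determinants as above is the antichain itself, with coefficient $1$. Since this order is compatible with unions, the largest partition occurring in $f^\pi$ is $\pi$. So the $f^\pi$ are linearly independent, which gives the opposite inequality.
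\end{proof}

\section{Proof of Theorem~\ref{THM_main} and related results}\label{Sec_proof}

We filter the highest weight vectors of $\V$ so that those of $\V^k$ form one step of the filtration. We bound each quotient by one term of \eqref{main}, and then show by counting that every bound is attained. Filtrations by coinciding variables go back to Feigin and Stoyanovsky \cite{FS}. Ardonne and Kedem \cite{AK} combined them with a Kirillov--Reshetikhin count to study fusion products, and we follow their strategy.

The group $GL_c\times GL_{d-c}$ acts on the coordinates $v_1,\dots,v_d$ and preserves $\V$ and $\V^k$. Fix $\mu$ with $S_\mu\ne0$ and $\mu_1+\dots+\mu_d=2\ell$. Let $\V(\mu)$ be the space of $f\in\V_\ell$ of $x$-weight $x^\mu$ that are killed by
\[
e_a=\sum_{r=1}^\ell v_{r,a+1}\frac{\partial}{\partial v_{r,a}}\qquad(1\le a<d,\ a\ne c).
\]
Write $\dim_q$ for the dimension graded by total degree in the $z_r$. By complete reducibility,
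\begin{equation}\label{decomp}
\ch\V=\sum_\mu S_\mu\dim_q\V(\mu),\qquad\ch\V^k=\sum_\mu S_\mu\dim_q\big(\V(\mu)\cap\V^k\big).
\end{equation}

We encode $f\in\V(\mu)$ by a rational function, using the weight functions of Schechtman and Varchenko \cite{SV}. Give the point $P_r$ the two \emph{slots} $2r-1$ and $2r$, and write
\[
f=\sum_{I\in\{1,\dots,d\}^{2\ell}}f_I(z_1,\dots,z_\ell)\prod_{r=1}^\ell v_{r,I_{2r-1}}v_{r,I_{2r}},
\]
where $f_I$ is unchanged when $I_{2r-1}$ and $I_{2r}$ are exchanged. Put $n_a=\mu_1+\dots+\mu_a$. For $a<d$ take new variables $t^{(a)}_1,\dots,t^{(a)}_{n_a}$, and put $t^{(d)}_{2r-1}=t^{(d)}_{2r}=z_r$.

Let $\iota=(\iota_1,\dots,\iota_{d-1})$ run over all families of injections $\iota_a:\{1,\dots,n_a\}\to\{1,\dots,n_{a+1}\}$. For a slot $s$, let $I(\iota)_s$ be the least $a$ such that $s$ lies in the image of $\iota_{d-1}\circ\dots\circ\iota_a$, where this map is the identity for $a=d$. The words $I(\iota)$ are exactly the words of content $\mu$. Define
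\begin{equation}\label{Psi}
\Psi_f=\sum_\iota f_{I(\iota)}\prod_{a=1}^{d-1}\prod_{j=1}^{n_a}\frac1{t^{(a)}_j-t^{(a+1)}_{\iota_a(j)}} .
\end{equation}
This function is symmetric in the $z_r$, and in the $t^{(a)}_j$ for each $a<d$. By the degree of a rational function we mean the degree of its numerator minus that of its denominator.

\begin{lemma}\label{LEM_Psi}
Let $f\in\V(\mu)$.
\begin{enumerate}[\upshape(i)]
\item $\Psi_f$ has degree at most $N-2$ in each $z_r$, and at most $\delta_{a,c}-2$ in each $t_j^{(a)}$ with $a<d$.
\item If $\Psi_f=0$, then $f=0$. For $\ell>k$, we have $f\in\V^k$ if and only if $\Psi_f$ vanishes for $z_1=\dots=z_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The degree of $f_I$ in $z_r$ is at most $N-2+\chi_{I_{2r-1}}+\chi_{I_{2r}}$. Each slot $s$ of $P_r$ with $I_s<d$ contributes a denominator linear in $z_r$, and $\chi_d=0$. This gives the first bound.

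Every term of \eqref{Psi} has degree $-1$ or $-2$ in $t=t^{(a)}_{n_a}$. The degree is $-1$ exactly when $a=1$ or $n_a$ is not in the image of $\iota_{a-1}$. In such a term, deleting the index $n_a$ leaves a family $\iota'$ with a word $J=I(\iota')$. Given $\iota'$, the possible values of $\iota_a(n_a)$ correspond to the slots $s$ with $J_s=a+1$, and $I(\iota)$ arises from $J$ by changing $J_s$ to $a$. The sum of these $f_{I(\iota)}$ is $(e_af)_J$. So for $a\ne c$ the coefficient of $1/t$ at infinity vanishes.

(ii) Give the $z_r$ numerical values, not necessarily distinct. Let $Y$ be the group of permutations of the slots that preserve $t^{(d)}$. Let $\bar f$ be obtained from $f$ by identifying $P_r$ with $P_{r'}$ whenever $z_r=z_{r'}$. The coefficients of $\bar f$ are the sums of the $f_I$ over the $Y$-orbits. We claim that $\Psi_f=0$ at these values if and only if $\bar f=0$.

Composing $\iota_{d-1}$ with an element of $Y$ does not change the denominator in \eqref{Psi}. Averaging over $Y$ shows that $\bar f=0$ implies $\Psi_f=0$.

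For the converse, fix a family $\iota^0$, and define $\zeta^{(d)}=t^{(d)}$ and $\zeta^{(a)}_j=\zeta^{(a+1)}_{\iota^0_a(j)}$. Take the residues at $t^{(a)}_j=\zeta^{(a)}_j$ for all $j$, first for $a=d-1$, then for $a=d-2$, and so on. A term $\iota$ contributes $f_{I(\iota)}$ if $\zeta^{(a+1)}_{\iota_a(j)}=\zeta^{(a)}_j$ for all $a$ and $j$, and $0$ otherwise. The contributing families form a non-empty $Y$-stable set. Their words all lie in the orbit of $I(\iota^0)$, since $\zeta$ determines how often each letter occurs at each value of $z$. So the iterated residue is a positive multiple of the sum of the $f_I$ over this orbit. This proves the claim.

Now apply the claim with distinct $z_r$, and then with $z_1=\dots=z_{k+1}$ as the only coincidences.
\end{proof}

Let $\m$ be a configuration of any level with $\mu(\m)=\mu$, so that $\sum_i im_i^{(a)}=n_a$. For $a<d$, divide the variables $t^{(a)}_j$ into \emph{clusters}, of which $m_i^{(a)}$ have $i$ variables. Divide the $z_r$ into clusters, of which $m^{(d)}_i$ have $i/2$ variables and hence $i$ slots. In both cases we say that such a cluster has \emph{type} $(a,i)$. Let $\varphi_\m(f)$ be obtained from $\Psi_f$ by replacing all variables of each cluster by a single new variable.

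To each $\m$ attach the decreasing list of the lengths $i$ of its clusters with $a=d$, followed by the corresponding lists for $a=d-1,\dots,1$. Order the configurations lexicographically by these lists, and put
\[
\V_\m=\{f\in\V(\mu):\varphi_{\m'}(f)=0\text{ for all }\m'>\m\}.
\]
The smallest configuration identifies no variables. The configurations of level at most $k$ precede all the others. So Lemma~\ref{LEM_Psi}(ii) gives
\begin{equation}\label{filt}
\dim_q\V(\mu)=\sum_{\m}\dim_q\varphi_\m(\V_\m),\qquad
\dim_q\big(\V(\mu)\cap\V^k\big)=\sum_{\m\text{ of level}\le k}\dim_q\varphi_\m(\V_\m),
\end{equation}
where $\varphi_\m(f)$ is graded by the degree of $f$.

\begin{lemma}\label{LEM_bound}
Coefficientwise in $q$,
\begin{equation}\label{bound}
\dim_q\varphi_\m(\V_\m)\le q^{C(\m)}\prod_{m_i^{(a)}>0}{p_i^{(a)}+m_i^{(a)}\brack m_i^{(a)}}_q .
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\prod(y-y')^{\kappa}$, the product being over the unordered pairs of clusters. Here $y$ and $y'$ are their variables, $(a,i)$ and $(a',i')$ are their types with $a\le a'$, and
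\[
\kappa=\begin{cases}2\min(i,i'),&a=a'<d,\\ \min(i,i'),&a=a'=d,\\ -\min(i,i'),&a'=a+1,\\0,&\text{otherwise.}\end{cases}
\]
Let $f\in\V_\m$. We first show that $h=\varphi_\m(f)/R$ is a polynomial.

Poles of $\varphi_\m(f)$ occur only between clusters with $a'=a+1$. Their order is at most $\min(i,i')$, because $\iota_a$ is injective.

Next take two clusters with $a=a'$, consisting of $n\ge n'$ variables. We need a zero of order $2n'$ at $y=y'$. Specialize all other clusters, and clear denominators by a symmetric factor that does not vanish at $y=y'$. This leaves a symmetric polynomial in $n+n'$ variables, which we write as a polynomial in the power sums. For the $j$th power sum substitute
\[
(n+n')y'^j+s\big((y'+\epsilon)^j-y'^j\big).
\]
In the result, the coefficient of $\epsilon^u$ is a polynomial in $s$ of degree at most $u$. For an integer $0\le s\le n+n'$, the substitution sets $s$ variables equal to $y=y'+\epsilon$ and the others equal to $y'$. If $s<n'$ or $s>n$, this is the specialization for a configuration larger than $\m$, so the result is zero. There are $2n'$ such values of $s$. Hence the coefficient of $\epsilon^u$ vanishes identically for $u<2n'$, and $s=n$ gives the required zero.

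Thus $h$ is a polynomial, symmetric in the variables of clusters of equal type. We have $\sum_{i'}\min(i,i')m^{(a)}_{i'}=\nu^{(a)}_1+\dots+\nu_i^{(a)}$. So by \eqref{vac}, the degree of $R$ in the variable of a cluster of type $(a,i)$ is
\[
(\delta_{a,c}-2)i-p_i^{(a)}\quad\text{if }a<d,\qquad (N-2)\tfrac i2-p_i^{(d)}\quad\text{if }a=d .
\]
Write $\Psi_f$ over the common denominator $\prod(t^{(a)}_j-t^{(a+1)}_{j'})$, and add the bounds of Lemma~\ref{LEM_Psi}(i) over the cluster. This shows that $h$ has degree at most $p_i^{(a)}$ in that variable. The space of all such $h$ has the product in \eqref{bound} as its $q$-dimension.

Finally, the total degree of $R$ is
\[
\frac12\sum_{a,i}\big(\Delta_i^{(a)}\big)^2-\ell-\sum_{a<d}n_a=C(\m)-\sum_{a<d}n_a,
\]
while $\deg\Psi_f=\deg f-\sum_{a<d}n_a$ for homogeneous $f$. So $\deg f=C(\m)+\deg h$.
\end{proof}

To show that \eqref{bound} is an equality we need one external result, the Kirillov--Reshetikhin multiplicity formula in type $C$. It is formulated in \cite{HKOTY}. Its proof was completed by Di Francesco and Kedem \cite{DFK}, building on Hernandez \cite{Hernandez}. The decomposition of the Kirillov--Reshetikhin modules used below is proved in \cite{Chari}.

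Give $\mathfrak{sp}_{2d}$ the positive roots $\varepsilon_a-\varepsilon_b$ $(a<b)$ and $\varepsilon_a+\varepsilon_b$ $(a\le b)$. Let $V(\lambda)$ be the irreducible module of highest weight $\sum\lambda_a\varepsilon_a$. For $u\ge1$ put
\[
W_{d,u}=V(u,\dots,u),\qquad W_{c,u}=\bigoplus_{u/2\ge\rho_1\ge\dots\ge\rho_c\ge0}V(u-2\rho_c,\dots,u-2\rho_1,0,\dots,0),
\]
where the $\rho_i$ are integers and $W_{0,u}$ is trivial. Let $\Lambda_a=(N+\chi_a)u$. Let $\tilde p_i^{(a)}$ be defined by \eqref{vac}, with $\delta_{a,c}\,i$ replaced by $\delta_{a,c}\min(i,u)$ and $Ni/2$ replaced by $N\min(i/2,u)$. For $a=d$ only even $i$ are considered; our $m^{(d)}_{2i}$ is the $m_i^{(d)}$ of the cited papers.

\begin{theorem}[Kirillov--Reshetikhin formula]\label{THM_KR}
If $\Lambda-\mu$ is dominant, then the multiplicity of $V(\Lambda-\mu)$ in $W_{d,u}^{\otimes N}\otimes W_{c,u}$ is
\[
\sum_\m\prod_{a,i}\binom{\tilde p_i^{(a)}+m_i^{(a)}}{m_i^{(a)}},
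\]
summed over the configurations with $\mu(\m)=\mu$ and all $\tilde p^{(a)}_i\ge0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{THM_main}]
Keep $\mu$ fixed and let $u$ be large. Then $\Lambda-\mu$ is dominant, and $\tilde p_i^{(a)}=p_i^{(a)}$ whenever $m_i^{(a)}>0$. As a function of $i$, the number $\tilde p^{(a)}_i$ vanishes at $0$, is concave at each $i$ with $m_i^{(a)}=0$, and is non-negative for large $i$ by dominance. So it is non-negative everywhere as soon as it is non-negative wherever $m^{(a)}_i>0$. The multiplicity in Theorem~\ref{THM_KR} is therefore the sum, over all $\m$ with $\mu(\m)=\mu$, of the right-hand sides of \eqref{bound} at $q=1$.

We compute this multiplicity in a second way. Put $x_a=e^{-\varepsilon_a}$. As $u\to\infty$, Weyl's character formula gives the coefficientwise limits
\begin{align*}
(x_1\cdots x_d)^u\ch W_{d,u}&\to\prod_{a\le b}\frac1{1-x_ax_b},\\
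(x_1\cdots x_c)^u\ch W_{c,u}&\to\sum_\rho s_{2\rho}(x_1,\dots,x_c)\prod_{a\le c<b}\frac1{1-x_a/x_b}\prod_{a\le b,\ a\le c}\frac1{1-x_ax_b}.
\end{align*}
By Littlewood's identity, $\sum_\rho s_{2\rho}(x_1,\dots,x_c)=\prod_{a\le b\le c}(1-x_ax_b)^{-1}$. Multiply the character of the tensor product by the Weyl denominator $\prod_{a<b}(1-x_a/x_b)\prod_{a\le b}(1-x_ax_b)$. For large $u$ the multiplicity is then
\[
[x^\mu]\prod_{a<b\le c}\Big(1-\frac{x_a}{x_b}\Big)\prod_{c<a<b}\Big(1-\frac{x_a}{x_b}\Big)\prod_{a\le b}\frac1{(1-x_ax_b)^{N-1+\chi_a+\chi_b}} .
\]
This is the coefficient of $S_\mu$ in \eqref{chV} at $q=1$, which is $\dim\V(\mu)$.

By the first equation in \eqref{filt}, the two sides of \eqref{bound} thus have the same sum over $\m$ at $q=1$. Hence \eqref{bound} is an equality of polynomials for every $\m$. The second equations in \eqref{decomp} and \eqref{filt} now show that the left-hand side of \eqref{main} is $\ch\V^k$. Theorems~\ref{THM_sym} and~\ref{THM_det} finish the proof.
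\end{proof}

As an example, take $(d,k,c,N)=(2,1,0,3)$. Four configurations contribute. They have $(m_2^{(2)},m_1^{(1)},m_2^{(1)})=(0,0,0)$, $(1,0,0)$, $(2,1,0)$ and $(2,0,1)$, and they give
\[
F_{2,1}(2,4)=1+(1+q)s_{(2)}+qs_{(3,1)}+(1+q+q^2)s_{(2,2)} .
\]
Under \eqref{spec} with $\sigma=1$ this becomes $1+q^2+q^3+q^4+q^5+2q^6+q^7+q^8+2q^9+q^{10}+q^{12}$, which is \eqref{BU1} for $N=3$.

If the level restriction is dropped, the left-hand side of \eqref{main} equals the product \eqref{chV}. For $d=1$ this is the KOH identity \cite{Zeilberger}, which explains the unimodality of $q$-binomial coefficients. The same conclusion holds in every rank and at every level.

\begin{corollary}
For $L$ and $M$ as in Theorem~\ref{THM_main}, the coefficient of each monomial $x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ in $F_{d,k}(L,M)$ is a symmetric and unimodal polynomial in $q$.
\end{corollary}

\begin{proof}
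Products of $q$-binomial coefficients are symmetric and unimodal. From \eqref{vac} we get $2C(\m)+\sum_{a,i}m_i^{(a)}p_i^{(a)}=(N-2)\ell+n_c$, where $n_0=0$. For the terms contributing to $x^\alpha$ we have $2\ell=\alpha_1+\dots+\alpha_d$ and $n_c=\alpha_1+\dots+\alpha_c$. So these terms all have the same centre of symmetry.
\end{proof}

\section{The double sums with three free parameters}\label{Sec_three}

\begin{proof}[Proof of Theorem~\ref{THM_three}]
For $N\ge0$ put $g_N=G_{\sigma,3N+1}$ and $h_N=G_{\sigma,3N}$. Let $g_{-1}=\delta_{\sigma,1}$, and let all other terms of negative index be $0$. Sorting by the largest part, as in \cite{AAG}, gives for $N\ge1$
\begin{align*}
h_N&=g_{N-1}+aq^{3N-1}g_{N-2}+wq^{3N}h_{N-1},\\
g_N&=h_N+bq^{3N+1}h_{N-1}+abq^{6N}g_{N-2},
\end{align*}
with $h_0=1$ and $g_0=1+\delta_{\sigma,2}bq$.

Define operators on sequences by $(Sg)_N=g_{N-1}$ and $(Tg)_N=q^{3N}g_{N-1}$, and let $\mathbf e_j$ be the sequence $(\delta_{N,j})_{N\in\Z}$. Power series in $S$ and $T$ act on sequences that vanish for all sufficiently negative $N$. The recurrences and initial values together say that
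\begin{align*}
(1-wT)h&=(1+aT/q)Sg+\delta_{\sigma,2}\mathbf e_0,\\
(1-abq^3T^2)g&=(1+bqT)h+\delta_{\sigma,1}\mathbf e_{-1}+\delta_{\sigma,2}bq\,\mathbf e_0 .
\end{align*}
Eliminating $h$ gives $g=A(T)Sg+(1-abq^3T^2)^{-1}\beta_\sigma$, where
\[
A(u)=\frac{(1+au/q)(1+bqu)}{(1-wu)(1-abq^3u^2)},\qquad\beta_1=\mathbf e_{-1},\qquad\beta_2=\Big(\frac{1+bqT}{1-wT}+bq\Big)\mathbf e_0 .
\]
Since $TS=q^3ST$, iteration yields
\[
g=\sum_{r\ge0}S^r\,\frac{A(q^3T)\cdots A(q^{3r}T)}{1-abq^3T^2}\,\beta_\sigma=\sum_{r\ge0}S^r\Phi_r(T)\beta_\sigma .
\]
Now \eqref{three1} and \eqref{three2} follow from $T^l\mathbf e_{-1}=q^{3\binom l2}\mathbf e_{l-1}$ and $T^l\mathbf e_0=q^{3\binom{l+1}2}\mathbf e_l$.

For $a=b=w=1$ we have
\[
\Phi_r(u)=\frac{(-q^2u;q)_{3r}}{(q^3u^2;q^3)_{2r+1}},\qquad\frac{1+qu}{1-u}\,\Phi_r(u)=\frac{(-u;q)_{3r+2}}{(u^2;q^3)_{2r+2}} .
\]
Expand the numerators and denominators by the $q$-binomial theorem, and put $l=m+2n$. Since $3\binom{m+2n}2+\binom m2+2m+3n=Q$, we obtain the double sums in \eqref{BU1} and \eqref{BU2}.
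\end{proof}

For $w=1$, Theorems 2.1 and 2.2 of \cite{BU}, the first of which is due to Alladi, Andrews and Gordon \cite{AAG}, state that
\begin{align*}
G_{1,3N-2}&=\sum_{l\ge0}q^{3\binom{N-2l}2}{N\brack 2l}_{q^3}(-aq^2,-bq^4;q^6)_l,\\
G_{2,3N+1}&=\sum_{l\ge0}q^{3\binom{N-2l}2}{N+1\brack 2l+1}_{q^3}(-bq;q^6)_{l+1}(-aq^5;q^6)_l .
\end{align*}
Equating these with \eqref{three1} and \eqref{three2} refines both identities of Theorem~\ref{THM_BU} by $a$ and $b$. For $w^2=ab$, the sums \eqref{three1} and \eqref{three2} equal both sides of \eqref{main} with $(d,k,c)=(2,1,\sigma-1)$ and $q\mapsto q^3$. Here $(x_1^2,x_1x_2,x_2^2)$ is $(aq^2,wq^3,bq^4)$ for $\sigma=1$ and $(bq,wq^3,aq^5)$ for $\sigma=2$.

\section{Limiting identities and their implications}\label{Sec_limit}

The character and product formulas of this section are known \cite{MP,PT}. We derive them to show that \eqref{main} implies them, just as Theorem~\ref{THM_BU} implies Theorem~\ref{THM_Cap}. Let $|q|<1$, and put
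\[
\Theta(z)=\prod_{t\ge1}(1+x_tz)(1+x_t/z),\qquad\vartheta_{s,K}(z)=\sum_{y\in\Z}q^{Ky^2+sy}\big(z^{s+2Ky}-z^{-s-2Ky}\big).
\]
Let $F_{d,k}$ be the generating function of all $k$-admissible partitions. Splitting into antichains shows that it is dominated by $\prod_t(1+|x_t|)^{2k}$, so it converges for all $x_1,\dots,x_d$. Letting $N\to\infty$ coefficientwise in \eqref{main} gives
\begin{multline}\label{limit}
F_{d,k}=\sum_{\m\text{ of level}\le k}\frac{q^{C(\m)}S_{\mu(\m)}}{\prod_{i=1}^k(q;q)_{m^{(d)}_{2i}}}\prod_{\substack{a<d\\ m_i^{(a)}>0}}{p_i^{(a)}+m_i^{(a)}\brack m_i^{(a)}}_q\\
=\det_{1\le r,s\le k}\big([z^r]\,\Theta(z)\vartheta_{s,k+1}(z)\big).
\end{multline}

With $\theta(z)=(z,q/z;q)_\infty$, the Macdonald identity of type $C$ in determinant form \cite{RS} reads
\begin{multline}\label{Mac}
\mathcal M_m(z_1,\dots,z_m):=\det_{1\le r,s\le m}\vartheta_{s,m+1}(z_r)\\
=(q;q)_\infty^m\prod_{r=1}^m\frac{-\theta(z_r^2)}{z_r}\prod_{r<s}\frac{\theta(z_sz_r)\theta(z_s/z_r)}{z_s}.
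\end{multline}

\begin{corollary}\label{COR_WK}
If $d=2n$ and $x_ax_{d+1-a}=q$ for all $a$, then
\[
F_{2n,k}=(x_1\cdots x_n)^k\,\frac{\det_{1\le a,b\le n}\vartheta_{k+b,\,k+n+1}(x_a)}{\mathcal M_n(x_1,\dots,x_n)} .
\]
This is the Weyl--Kac character of the level $k$ vacuum module of $C_n^{(1)}$.
\end{corollary}

\begin{proof}
Here $\Theta(z)=\prod_{a\le n}\theta(-x_az)\theta(-x_a/z)$. So \eqref{Mac} gives
\begin{multline*}
\mathcal M_{k+n}(z_1,\dots,z_k,-x_1,\dots,-x_n)\\
=\mathcal M_k(z_1,\dots,z_k)\,\mathcal M_n(-x_1,\dots,-x_n)\prod_{a=1}^n(-x_a)^{-k}\prod_{r=1}^k\Theta(z_r).
\end{multline*}
Take the coefficient of $z_1z_2^2\cdots z_k^k$. On the right use \eqref{limit}. On the left use $[z^r]\vartheta_{s,k+n+1}(z)=\delta_{r,s}$ for $1\le r,s\le k+n$. The signs cancel because $\vartheta_{s,K}(-z)=(-1)^s\vartheta_{s,K}(z)$.
\end{proof}

\begin{corollary}[Meurman, Primc 1999]
Let $p=q^{2k+4}$, and let $u=q$ if $\sigma=1$ and $u=q^{k+1}$ if $\sigma=2$. The partitions satisfying \eqref{MP} have the generating function
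\[
\frac{(p,u,p/u;p)_\infty\,(pu^2,p/u^2;p^2)_\infty}{(q;q)_\infty}.
\]
For $k=1$ this is Theorem~\ref{THM_Cap}.
\end{corollary}

\begin{proof}
For $n=1$, Corollary~\ref{COR_WK} reads
\[
F_{2,k}=\frac1{(q,x_1^2,q/x_1^2;q)_\infty}\sum_{y\in\Z}q^{(k+2)y^2+(k+1)y}\big(x_1^{-(2k+4)y}-x_1^{(2k+4)y+2k+2}\big).
\]
Replace $q$ by $q^3$ and apply \eqref{spec}. The denominator becomes $(q;q)_\infty$. If $\sigma=1$, replace $y$ by $-y-1$ in the second term. If $\sigma=2$, replace $y$ by $-y$ in the first term. The sum becomes $\sum_yp^{y(3y+1)/2}(u^{-3y}-u^{3y+1})$, which is the stated numerator by the quintuple product identity \cite[Ex.~5.6]{GR}.
\end{proof}

\section{Outlook}\label{Sec_outlook}

Theorem~\ref{THM_main} covers every rank and level, but only the vacuum initial condition. Both of Capparelli's theorems are of this kind. The partitions of \cite{CMPP} allow an initial condition for every dominant weight. The proof in Section~\ref{Sec_det} gives a determinant for every starting state $(j_1,\dots,j_k)$ and every pair $L\le M\le L+d$. We have not found a positive sum in that generality. For $d=2$ and $x_1x_2=q$, a positive sum for every highest weight is given in \cite{FJLM}.

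Our proof that \eqref{bound} is an equality rests on a dimension count. It would be good to have a direct bijection, in the style of the rules of motion in \cite{Kur,BU}, that reads the configuration $\m$ off a partition.

\end{document}
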